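\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\proj}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lcm}{lcm}

\title{Stabilization indices of wildly ramified curves}
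\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve of genus at least $2$ over a complete discretely valued field $K$ with algebraically closed residue field of characteristic $p>0$, and let $L/K$ be the smallest extension over which $X$ has stable reduction. Obus and Turchetti proved that the stabilization index $e(X)$ divides $[L:K]$ if $X$ is potentially Mumford. We give an exact formula for $e(X)$, which implies this divisibility, whenever the Galois action on the stable reduction is weakly ramified. This covers all potentially ordinary curves. For potentially Mumford curves, $e(X)$ is the $\lcm$ of the lengths of the Galois orbits of oriented edges of the stable graph.

We also show that the hypothesis is sharp, and we answer a question of Lorenzini in the negative: over every $K$, the $p$-adic valuations of $e(X)$ and $[L:K]$ can be any two positive integers.
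\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a complete discretely valued field $K$ whose residue field $k$ is algebraically closed of characteristic $p>0$, and a curve $X/K$ of genus at least $2$. Two integers measure how far $X$ is from having stable reduction. One is the degree of the minimal extension $L/K$ over which it acquires stable reduction. The other is the stabilization index $e(X)$ of Halle and Nicaise. Obus and Turchetti proved that $e(X)$ divides $[L:K]$ when $X$ has potentially multiplicative reduction, and that equality can fail \cite[Theorems 1.2 and 1.3]{OT}. In this paper we compute $e(X)$ exactly for a much larger class of curves, and we show that for arbitrary curves neither of the two integers bounds the $p$-part of the other.

We first recall the definitions. An \emph{snc-model} is a regular model whose special fiber has strict normal crossings. A component of this fiber is \emph{principal} if it has positive genus or meets the other components in at least three points. Then $e(X)$ is the $\lcm$ of the multiplicities of the principal components of the minimal snc-model.

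The extension $L/K$ is Galois, and $G=\Gal(L/K)$ acts faithfully on the special fiber $C$ of the stable model of $X_L$. By a \emph{component} of $C$ we mean a connected component of its normalization $\widetilde C$, and by a \emph{branch} we mean a point of $\widetilde C$ above a node. Thus branches are the oriented edges of the dual graph. For a component $Z$, let $G_Z$ be its stabilizer, let $I_Z\subseteq G_Z$ be the subgroup acting trivially on $Z$, and let $t_Z$ be the prime-to-$p$ part of the order of $\ol G_Z=G_Z/I_Z$. The action of $G$ is \emph{weakly ramified} if, for all $Z$, the second ramification groups of $\ol G_Z$ at all points of $Z$ are trivial.

Call a point of $Z$ \emph{special} if it is a branch or has nontrivial stabilizer in $\ol G_Z$. Call $Z$ \emph{hyperbolic} if $Z/\ol G_Z$ has positive genus or if the special points of $Z$ form at least three $\ol G_Z$-orbits. Put
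\[
d_Z=\begin{cases} [G:I_Z] & \text{if $Z$ is hyperbolic,}\\ [G:I_Z]/t_Z & \text{otherwise.}\end{cases}
\]

\begin{theorem}\label{Tformula}
If the action of $G$ on $C$ is weakly ramified, then
\[
e(X)=\lcm_Z\, d_Z,
\]
where $Z$ runs over the components of $C$. In particular, $e(X)$ divides $[L:K]$.
\end{theorem}

We say that $X$ is \emph{potentially ordinary} if all components of $C$ are ordinary, and \emph{potentially Mumford} if they are all rational.

\begin{corollary}\label{Cmain}
Let $P\subseteq G$ be the wild inertia group.
\begin{enumerate}[\upshape (i)]
\item If $X$ is potentially ordinary, then $e(X)=\lcm_Z d_Z$ divides $[L:K]$. The $p$-part of $e(X)$ is the length of the longest $P$-orbit on $\widetilde C$, so it is divisible by the exponent of $P$.
\item If $X$ is potentially Mumford, then $e(X)$ is the $\lcm$ of the lengths of the $G$-orbits of branches.
\item Fix a finite Galois extension $L/K$. The values of $e(X)$ on potentially Mumford curves with minimal extension $L/K$ are exactly the integers $\lcm_i[M_i:K]$, where the $M_i$ are subextensions whose Galois closures generate $L$. Each value is attained by a curve with a rational point.
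\end{enumerate}
\end{corollary}

The next theorem shows that no weaker condition on $C$ gives the divisibility.

\begin{theorem}\label{Tsharp}
Let $C$ be a stable curve over $k$ of genus at least $2$, and let $K=k((\pi))$. Then $e(X)$ divides $[L:K]$ for every $K$-curve $X$ with stable reduction $C$ if and only if the action of $\Aut(C)$ on $C$ is weakly ramified.
\end{theorem}

For general $X$, Saito's criterion \cite{Saito} says that $p\mid e(X)$ if and only if $p\mid[L:K]$. If $p$ divides neither integer, then they are equal \cite[Proposition 4.2.2.4]{HN}. Our last theorem shows that there is no further relation between them.

\begin{theorem}\label{Tpairs}\hfill
\begin{enumerate}[\upshape (i)]
\item For every $K$ and all $a,b\geq1$, there is a $K$-curve $X$ of genus at least $2$ with a rational point such that $v_p(e(X))=a$ and $v_p([L:K])=b$.
\item Suppose that $K$ has characteristic $p$, or absolute ramification index at least $3p$. Then for any positive multiples $e$ and $f$ of $p$, there is such a curve with $e(X)=e$ and $[L:K]=f$.
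\end{enumerate}
\end{theorem}

\begin{remark}\label{Rexample}
Let $p=2$ and $K=\Frac W(k)$. By Proposition~\ref{Pmainexample}, the curve
\[
y^2=2(x^{2n}-2)^2+8x
\]
has good reduction over $K(\sqrt2)$ and stabilization index $12n$. We do not know whether the condition on $K$ in Theorem~\ref{Tpairs}(ii) is needed.
\end{remark}

\subsection{Motivation}
Lorenzini asked whether Saito's criterion extends to the inequality $v_p(e(X))\le v_p([L:K])$ (\cite[Question 1.4]{Lor10}, in the formulation of \cite[\S1.1]{OT}). The examples with $([L:K],e(X))=(2,6)$ and $(6,2)$ in \cite[Examples 4.2.2.5, 4.2.2.6]{HN} are consistent with this inequality. Theorem~\ref{Tformula} proves it in the weakly ramified case, and Theorem~\ref{Tpairs} disproves it in general. Halle and Nicaise asked whether $e(X)=[L:K]$ for potentially Mumford curves of index one \cite[Question 10.1.1]{HN}. The counterexamples in \cite{OT} have $[L:K]=p^2$ and $e(X)=p$, and Corollary~\ref{Cmain} decides the question for each individual curve.

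Several earlier results are close to Theorem~\ref{Tformula}. Lorenzini \cite{Lor14} studied the regular models of curves that acquire good ordinary reduction in degree $p$, and Waeterschoot \cite{Wae} revisited them using the different function. Obus and Wewers \cite{OW} resolved the quotient singularity at a smooth point of $C$ whose stabilizer is a $p$-group acting faithfully and weakly ramified on the component. In another direction, Overkamp and Vanni \cite[Theorem A]{OV} showed that the jumps of a torus have denominators dividing the degree of its splitting field. The main new difficulty in Theorem~\ref{Tformula} comes from nodes and from components with $I_Z\neq1$, when no Schottky uniformization is available.

\subsection{Techniques and outline}
As in \cite{OT}, we resolve a Galois quotient of a semi-stable model. In place of uniformization, we cut the model along its \emph{clean} components, namely those that map separably to the quotient, and we close up each piece with equivariant discs. The discs are constructed by a deformation argument modeled on \cite[\S4]{OW}. The key result, Proposition~\ref{Pclean}, says that all the resulting curves have genus at most one. Their regular models are then controlled by elementary facts about blow-ups, collected in \S\ref{Sprelims}, which replace the Mac Lane valuations of \cite[\S2.3]{OT}.

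We study clean components in \S\ref{Sclean} and prove Theorem~\ref{Tformula} in \S\ref{Sformula}. In \S\ref{Sexamples} we compute two families of examples and glue them to prove the remaining statements.

\begin{notation}
We write $\pi$ for a uniformizer of $K$, and $v$ for the valuation on $\ol K$ with $v(\pi)=1$. A uniformizer of a finite extension $M$ is written $\pi_M$. A $K$-curve is smooth, projective and geometrically connected. Models are normal, and $m_E$ is the multiplicity of a component $E$ of a special fiber. The stabilizer in $G$ of a point $\xi$ is $G_\xi$. We use freely that finite extensions of $K$ have trivial Brauer group, so that norm maps between them are surjective.
\end{notation}

\section{Preliminaries}\label{Sprelims}

\subsection{Regular models}
Let $\mc X$ be an snc-model of a $K$-curve $X$. A \emph{node} of $\mc X_k$ is a point lying on two components. A \emph{tail} is a chain of rational components meeting the rest of $\mc X_k$ in one point, which lies on the first component of the chain. A \emph{twig} is a one-dimensional fiber of a morphism of snc-models $\mc X\to\mc X'$ above a point that is not a node. A twig meets the rest of $\mc X_k$ in one point. If this point lies on the component $E$, we say that $E$ \emph{carries} the twig. By Castelnuovo's criterion, twigs can be recognized from genera and intersection numbers.

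\begin{lemma}\label{Ltwigs}\hfill
\begin{enumerate}[\upshape (i)]
\item All multiplicities in a twig carried by $E$ are divisible by $m_E$. Every twig contains a twig that is a tail.
\item Let $\mc X\to\mc X'$ be a morphism of snc-models. Principal components of $\mc X'$ remain principal in $\mc X$. Any other component of $\mc X$ is rational, and twigs are attached at all but at most two of its nodes. In particular, if $g(X)\geq1$, any snc-model without twigs computes $e(X)$.
\item Along a chain of non-principal components, including the nodes at its ends, the $\gcd$ of the two multiplicities at a node is constant. For a tail, it is the multiplicity of the last component.
\item If $\mc X_k$ is a chain of rational curves, then $g(X)=0$ and both ends have multiplicity $1$. If $g(X)\geq2$, then $\mc X_k$ has a principal component.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point of $E$ that is not a node, $\pi$ is a unit times an $m_E$-th power. This gives the first claim of (i). A morphism of snc-models is a sequence of blow-ups of points. Among the blow-ups producing a twig, take the last one whose center is not a node. The preimage of this center is a tail.

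An exceptional curve has at most two nodes when it is created, and a component acquires a new node only when a twig is attached to it. This gives (ii). Part (iii) holds because $m_E$ divides the sum of the multiplicities adjacent to $E$. Part (iv) follows from the adjunction formula $2-2g(X)=\sum_E m_E\chi(E^\circ)$, where $E^\circ$ is $E$ without its nodes.
\end{proof}

If $g(X)=0$, then $X\cong\proj^1_K$, so every snc-model dominates a smooth model. In this case we apply Lemma~\ref{Ltwigs}(ii) with $\mc X'$ smooth.

A morphism from a regular or semi-stable model onto another model is the blow-up of an ideal of finite colength. Its part above a closed point can therefore be transported along an isomorphism of complete local rings. We also use that tame cyclic quotient singularities, and more generally two-dimensional toric singularities, are resolved by chains of rational curves \cite{CES,Kato}.

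\subsection{Patching}
Let $L/K$ be finite, let $\Gamma$ be a reduced projective $k$-curve, and let $u\in\Gamma$ be a closed point. Let $B$ be a flat, complete, noetherian local $\OO_L$-algebra with $B/\pi_L=\hat\OO_{\Gamma,u}$. A point $\xi$ of the normalization of $\Gamma$ above $u$ determines a prime of $B$ minimal over $\pi_L$. The completion $B_\xi$ at this prime is a discrete valuation ring with uniformizer $\pi_L$. Its residue field is $k((z))$, with $z$ a parameter at $\xi$. The following is a standard form of formal patching, cf.\ \cite{HS}.

\begin{lemma}\label{Lpatch}
Let $\mc V$ be a flat formal $\OO_L$-scheme with special fiber $\Gamma\setminus\{u\}$. For each $\xi$, lying on the component with generic point $\eta$, suppose given an $\OO_L$-algebra map $\OO_{\mc V,\eta}\to B_\xi$ lifting $k(\eta)\subset k((z))$. Then there is a flat projective $\OO_L$-curve with special fiber $\Gamma$ that induces $\mc V$ and $B$. A semi-linear group action on these data extends to the curve. The same holds for finitely many points $u$.
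\end{lemma}

\begin{proof}
For an open set $U\ni u$, define the functions on $U$ modulo $\pi_L^n$ as the kernel of the difference map
\[
(\OO_{\mc V}/\pi_L^n)(U\setminus\{u\})\oplus B/\pi_L^n\longrightarrow\textstyle\prod_\xi B_\xi/\pi_L^n.
\]
Let $U$ be affine. For $n=1$ the map is surjective with kernel $\OO_\Gamma(U)$. All terms are flat over $\OO_L/\pi_L^n$, so the map is surjective for all $n$, and the kernels are compatible flat lifts of $\OO_\Gamma(U)$. We obtain a proper flat formal curve, functorially in the data. Its complete local ring at $u$ maps isomorphically to $B$, since it does so modulo $\pi_L$. Grothendieck's existence theorem algebraizes it.
\end{proof}

\subsection{Weakly ramified actions}

\begin{lemma}\label{Lhurwitz}
Let $D$ be a finite group with a normal Sylow $p$-subgroup $Q$ such that $D/Q$ is cyclic. Suppose $D$ has a faithful, weakly ramified action on a smooth projective connected $k$-curve $Z$.
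\begin{enumerate}[\upshape (i)]
\item Suppose that $Z/D=\proj^1$, and that $Z\to Z/D$ is \'etale outside $\{0,\infty\}$ and tame above $0$. Then $Z\cong\proj^1$, and there is only one point above $\infty$.
\item If $g(Z)=1$ and an element of order $p$ has a fixed point, then $p=2$ and $Z$ is ordinary.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $Z/Q$ is a projective line with one point above $\infty$, and $Z\to Z/Q$ is \'etale away from that point. If the inertia groups there have order $q$, the different exponents are $2(q-1)$. The Hurwitz formula gives $2g(Z)-2=-2|Q|/q$, so $g(Z)=0$ and $q=|Q|$. In (ii), if the element has $r$ fixed points, then $2r(p-1)=2p$. So $p=r=2$, and the automorphism $-1$ has two fixed points.
\end{proof}

The definition of $d_Z$ makes sense for any finite Galois extension $L/K$ and any semi-stable model of $X_L$ on which $G=\Gal(L/K)$ acts. It is unchanged by enlarging $L$. For $\xi\in Z$, write $|G_\xi/I_Z|=q_\xi t_\xi$ with $q_\xi$ a power of $p$ and $p\nmid t_\xi$, and put
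\[
w_\xi=[G:G_\xi]\,q_\xi=[G:I_Z]/t_\xi.
\]

\begin{lemma}\label{Lnumerics}\hfill
\begin{enumerate}[\upshape (i)]
\item If $\xi\in Z$ is special, then $w_\xi\mid d_Z$, with equality if $Z$ is not hyperbolic.
\item If $Z$ is rational and has at least two branches, then $d_Z$ is the $\lcm$ of the $[G:G_\xi]$ over the branches $\xi\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the Sylow $p$-subgroup of $\ol G_Z$. If $Z$ is not hyperbolic, then $Z/Q\to Z/\ol G_Z=\proj^1$ is a cyclic cover of degree $t_Z$, \'etale away from the at most two images of special points. It is therefore totally ramified there. So $t_\xi=t_Z$, which proves (i).

In (ii), each $[G:G_\xi]$ divides $d_Z$ by (i). If some branch has trivial stabilizer in $\ol G_Z$, its orbit has length $[G:I_Z]$ and we are done. Otherwise, choose a coordinate in which $\ol G_Z$ acts by affine maps and freely outside $\{\infty\}\cup Q\cdot0$. Then $Z$ is not hyperbolic, and some branch $\xi$ lies in $Q\cdot0$. For this branch, $[G:G_\xi]=[G:I_Z]/t_Z=d_Z$.
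\end{proof}

\section{Descent and clean components}\label{Sclean}

In this section, $X$ is a $K$-curve and $L/K$ is any finite Galois extension, with group $G$ and wild inertia group $P$. We fix a semi-stable model $\mc Y$ of $X_L$ on which $G$ acts, and we assume that the action on its special fiber $C$ is weakly ramified.

\begin{defn}
A component $Z$ of $C$ is \emph{clean} if $k(Z)$ is separable over the function field of the image of $Z$ in $\mc Y/G$. For $H\subseteq G$, we say that $Z$ is \emph{$H$-clean} if it is clean with respect to $L/L^H$.
\end{defn}

The map from $Z$ to its image in $\mc Y/I_Z$ is purely inseparable, and its degree is the multiplicity of this image over $L^{I_Z}$. So $Z$ is clean if and only if this multiplicity is $1$. In that case the image of $Z$ in $\mc Y/G$ is birational to $Z/\ol G_Z$ and has multiplicity $[G:I_Z]$. Whether $Z$ is $H$-clean depends only on $H\cap I_Z\cap P$.

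\subsection{Cutting along clean components}
Suppose that the set $S$ of clean components is not empty, and let $\mc Y\to\mc Y_S$ contract all the other components \cite[\S6.7]{BLR}. Let $u$ be a closed point of $\mc Y_S$. Its reduced preimage $C_u\subset C$ is a point or a connected nodal curve. The \emph{ends} of $u$ are the points of clean components that map to $u$. Put $K_u=L^{G_u}$, and let $\mc X\to\mc Y_S/G$ be the minimal snc-resolution.

\begin{prop}\label{Pcap}
There is a $K_u$-curve $X_u$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item The curve $(X_u)_L$ has a semi-stable model $\mc Y_u$ with a $G_u$-action, equivariantly isomorphic to $\mc Y$ in a formal neighborhood of $C_u$. The rest of its special fiber consists of one affine line $A_\xi$ for each end $\xi$.
\item The curve $X_u$ has an snc-model $\mc X_u$ whose special fiber is the fiber of $\mc X$ above the image of $u$, together with one tail for each $G_u$-orbit of ends. We call these tails \emph{caps}. The cap at $\xi\in Z$ is attached in place of the image of $Z$. With respect to $\pi$, its first component has multiplicity $[G:I_Z]$ and its last component has multiplicity $w_\xi$.
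\end{enumerate}
\end{prop}

Thus $g(X_u)$ is the arithmetic genus of $C_u$, or $0$ if $C_u$ is a point. The action on the special fiber of $\mc Y_u$ is weakly ramified, and the components of $C_u$ are still not clean in $\mc Y_u$. Multiplicities over $K_u$ are obtained from those with respect to $\pi$ by dividing by $[G:G_u]$.

\begin{proof}
Let $B=\hat\OO_{\mc Y_S,u}$ and fix an end $\xi\in Z$. Put $I=I_Z$, $M=L^I$, $D=G_\xi/I$ and $R=B_\xi^I$. As $Z$ is clean, the residue field of $R$ contains $k(Z)$. It also contains $k((z))^{p^j}$ for some $j$, so it equals $k((z))$. Hence $\pi_M$ is a uniformizer of $R$.

The group $D$ acts faithfully on $k((z))$. By the Katz--Gabber theorem \cite[Theorem 1.4.1]{Katz}, this action is the completion at infinity of a $D$-cover of $\proj^1$ that is totally ramified at $\infty$, tame at $0$, and \'etale elsewhere. By Lemma~\ref{Lhurwitz}(i) the cover is a projective line. We obtain a $D$-stable subring $k[T]\subset k((z))$, where $T$ has a simple pole, such that the Sylow $p$-subgroup $Q$ of $D$ acts freely on $\Spec k[T]$.

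We lift the action to a semi-linear action on $(\OO_M/\pi_M^n)[T]$, and the inclusion to an equivariant map into $R/\pi_M^n$, by induction on $n$. The obstructions lie in
\[
H^2(D,\,k[T]\partial_T\otimes\lambda)\quad\text{and}\quad H^1(D,\,k((z))\partial_T\otimes\lambda),
\]
where $\lambda$ is the character of $D$ on $(\pi_M^n)/(\pi_M^{n+1})$. Both coefficient groups are $k[T]$-modules with semi-linear action, and $k[T]$ contains an element whose $Q$-trace is $1$. So their higher cohomology vanishes for $Q$, and hence for $D$. Passing to the limit and extending scalars gives a $G_\xi$-equivariant map $\OO_L\langle T\rangle\to B_\xi$.

Do this for one end in each $G_u$-orbit, and transport the result to the other ends. Lemma~\ref{Lpatch} glues these formal affine lines to $B$, giving a projective $\OO_L$-curve $\mc W$ with a semi-linear $G_u$-action. Transporting $\mc Y\to\mc Y_S$ to $\mc W$ gives the semi-stable model $\mc Y_u$. Let $X_u$ be the generic fiber of $\mc W/G_u$.

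The complete local ring of $\mc W/G_u$ at the image of $u$ is $B^{G_u}$, as it is for $\mc Y_S/G$. We resolve it as in $\mc X$. Along the image of $A_\xi$, the quotient is $(\Spf\OO_M\langle T\rangle)/D$, of multiplicity $[G:I_Z]$. If $t_\xi=1$, then $D$ acts freely. Otherwise there is one non-free orbit, with cyclic stabilizer $D_0$ of order $t_\xi$. It gives a tame cyclic quotient singularity, resolved by a tail. Linearizing the action of $D_0$ gives a section over $M^{D_0}$, which meets the last component of this tail. That component thus has multiplicity $[M^{D_0}:K]=w_\xi$.
\end{proof}

\subsection{Involutions in residue characteristic two}
One configuration requires a separate argument.

\begin{lemma}\label{Linvolution}
Suppose that $p=2$, that $G=P$, and that all components of $C$ are ordinary. Let $Z$ be a $G$-stable component such that $I=I_Z$ has index $2$. Let $C'$ be either $Z$, of genus one, or a $G$-stable cycle of rational components through $Z$. If $I$ acts trivially on $C'$ and $G/I$ acts by $-1$ on $\Pic^0(C')$, then $Z$ is clean.
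\end{lemma}

\begin{proof}
Let $M=L^I$, let $\chi\colon G\to\{\pm1\}$ have kernel $I$, and let $U=1+\pi_L\OO_L$. We first show that $H^1(G,U(\chi))=0$. The sequence $1\to\OO_L^\times(\chi)\to\Ind_I^G\OO_L^\times\to\OO_L^\times\to1$ gives an exact sequence
\[
\OO_M^\times\to\OO_K^\times\to H^1(G,\OO_L^\times(\chi))\to H^1(I,\OO_L^\times)\to H^1(G,\OO_L^\times).
\]
The first map is the norm, which is surjective. By Hilbert's Theorem 90, the last map is multiplication by $2$ from $v(L^\times)/v(M^\times)$ to $v(L^\times)/v(K^\times)$, which is injective. So the middle group vanishes, and $U$ is an equivariant direct factor of $\OO_L^\times$.

Let $\hat J$ be the formal group of $\Pic^0_{\mc Y/\OO_L}$. As $C$ is ordinary, $\hat J$ is a split formal torus, so characters of its special fiber lift uniquely. Restriction to $C'$ therefore lifts to a character $\psi\colon\hat J\to\hat{\mathbb G}_m$. By uniqueness, $\psi\colon\hat J(\OO_L)\to U(\chi)$ is $G$-equivariant. From the sequence $0\to\hat J(\OO_L)\to\Pic(\mc Y)\to\Pic(C)\to0$ we obtain a homomorphism
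\[
\partial\colon\Pic(C)^I\to H^1(I,\hat J(\OO_L))\xrightarrow{\ \psi\ }H^1(I,U).
\]
It kills $\Pic(C)^G$, by the first paragraph. It also kills the identity component of $\Pic(C)^I$, because the points of a semi-abelian variety form a divisible group.

Let $\Sigma\subset\widetilde C$ be the set of branches. Consider the pairs $(\eta,s)$, where $\eta\in Z$ and $s$ is an $I$-invariant trivialization of $\OO_{\widetilde C}(\eta)|_\Sigma$. A $2$-group acts trivially on any one-dimensional $k$-vector space. Hence these pairs form a torsor over $Z$ under a torus, which is connected. Gluing by means of $s$ maps this torsor into $\Pic(C)^I$. The image contains $\OO_C(\eta)$ for $\eta\notin\Sigma$. It also meets $\Pic(C)^G$: take for $\eta$ a fixed point of $G$ on $Z$, and take $s$ invariant under $G$. So $\partial(\OO_C(\eta))=0$ for $\eta\in Z\setminus\Sigma$.

Lift such an $\eta$ to a section $y$ of $\mc Y$, and define $q\in\hat\OO_{\mc Y,\eta}$ by $q(y')=\psi(\OO(y'-y))$. For $\sigma\in I$, the ratio $\sigma(q)/q$ is the constant $\psi(\OO(y-\sigma y))$. We have just shown that this cocycle is a coboundary. After multiplying $q$ by an element of $U$, we may thus assume that $q$ is $I$-invariant. The Abel--Jacobi map of $C'$ is \'etale, so $q-1$ reduces to a parameter at $\eta$. Hence $\hat\OO_{\mc Y,\eta}^{\,I}=\OO_M[[q-1]]$, and $Z$ is clean.
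\end{proof}

\subsection{Existence of clean components}

\begin{prop}\label{Pclean}
Suppose that $g(X)\geq2$.
\begin{enumerate}[\upshape (i)]
\item Some component of the stable model is clean.
\item We have $g(X_u)\leq1$ for every closed point $u$ of $\mc Y_S$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|G|$, for all fields and curves at once. Part (i) for groups of order at most $|G|$ implies (ii). Indeed, if $g(X_u)\geq2$, the components of the stable model of $(X_u)_L$ all lie in $C_u$, and none of these is clean.

For (i), we may assume that $\mc Y$ is stable and $G=P$. Suppose that no component is clean. Then $X$ does not have stable reduction over $K$, so $G$ acts nontrivially on $C$. Call a component $Z$ \emph{minimal} if $|I_Z|$ is as small as possible. Fix a minimal $Z$, and put $I=I_Z$, a proper subgroup of $G$.

Call a branch $\xi$ on a component $Z'$ \emph{free} if $G_\xi=I_{Z'}$. The two branches of a node have the same stabilizer. So if $\xi\in Z$ is free and the opposite branch lies on $Z'$, then $I_{Z'}\subseteq I$. By minimality, $I_{Z'}=I$ and the opposite branch is free. Starting from $Z$ and gluing on components along all free branches repeatedly, we obtain a connected nodal curve $C'$. All its components have $I_{Z'}=I$, so none is $I$-clean. By (ii) for $L/L^I$, the arithmetic genus of $C'$ is at most one.

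A $p$-group acting faithfully on $\proj^1$ acts freely outside one point. By stability, each rational component of $C'$ thus has at least two free branches. Hence $C'$ is either $Z$, of genus one, or a cycle of rational curves. In both cases stability shows that $Z$ has a branch that is not free. In the first case, $p=2$ and $Z$ is ordinary, by Lemma~\ref{Lhurwitz}(ii). In the second case, the nontrivial group $\ol G_Z$ acts freely on the two free branches of $Z$, so $p=|\ol G_Z|=2$. Either way, there is $\tau\in G_Z$ with $\tau^2\in I$ that acts by $-1$ on $\Pic^0(C')$. Let $H=\langle I,\tau\rangle$.

Suppose that $H\neq G$. Apply Proposition~\ref{Pcap} to $L/L^H$, with $u$ the image of $Z$. Then $C_u$ contains the components of $C'$, and $g(X_u)\leq1$ by induction. So all components of $\mc Y_u$ are ordinary. Lemma~\ref{Linvolution}, applied to $\mc Y_u$, shows that $Z$ is clean, a contradiction.

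So $H=G$, and $G$ acts trivially on every non-minimal component. We have seen that minimal components are ordinary. If all non-minimal components are rational, Lemma~\ref{Linvolution} gives a contradiction again. Otherwise, choose a shortest path $Z_0,\ldots,Z_r$ in the dual graph from a minimal component to a non-minimal component of positive genus, and take $Z=Z_0$ above.

Apply Proposition~\ref{Pcap} to $L/M$, where $M=L^I$, with $u$ the image of $Z$. By induction $g(X_u)=1$, so $Z_r$ does not lie in $C_u$. The path therefore leaves $C_u$ through an end $\xi$ on some $Z_j$ with $j\geq1$. As $I$ acts trivially on $Z_j$, the cap at $\xi$ has multiplicity one over $M$. So $X_u$ has an $M$-point specializing to $A_\xi$, which we take as origin. The elliptic curve $X_u$ is semi-stable over $M$, because $I$ acts trivially on $\Pic^0(C')$. Its minimal Weierstrass model has integral special fiber, and its base change to $\OO_L$ is the stable model of the pointed curve $(X_u)_L$. The only component of this stable model is the component of $C'$ nearest to $A_\xi$. That component is $Z$, since $Z_1,\ldots,Z_{j-1}$ are not minimal. So $Z$ is $I$-clean, hence clean, a contradiction.
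\end{proof}

\section{Proof of Theorem~\ref{Tformula}}\label{Sformula}

Enlarge $L$ so that all nodes of the stable model have even thickness, and insert a rational component in the middle of each node. In the resulting model $\mc Y$, every rational component has at least two branches, and no element of $G$ exchanges the two branches of a node. The action is still weakly ramified, and by Lemma~\ref{Lnumerics} the number $d=\lcm_Zd_Z$ has not changed. We use the notation of \S\ref{Sclean} for this model. By Proposition~\ref{Pclean}, the set $S$ is not empty, and all the $X_u$ have genus at most one. For $Z\in S$, let $V_Z\cong Z/\ol G_Z$ be the corresponding component of $\mc X_k$.

\subsection{The clean components}

\begin{lemma}\label{Ldirections}
Let $Z\in S$ and $\xi\in Z$, and let $x\in V_Z$ be the image of $\xi$.
\begin{enumerate}[\upshape (i)]
\item The point $x$ is a node if and only if $\xi$ is special. In that case, the $\gcd$ of the two multiplicities at $x$ is $w_\xi$.
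\item If a tail consisting of exceptional curves of $\mc X\to\mc Y_S/G$ is attached at $x$, then $\xi$ is not a branch and $q_\xi=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in\mc Y_S$ be the image of $\xi$. Suppose that we are in case (ii), or that $x$ is not a node. Then $\mc X_u$ has one cap, and its special fiber is a chain of rational curves. By Lemma~\ref{Ltwigs}(iv), $g(X_u)=0$ and
\[
1=w_\xi/[G:G_u]=[G_u:G_\xi]\,q_\xi.
\]
So $\xi$ is the only end of $u$. If $C_u$ were a curve, it would be a tree of rational curves meeting the rest of $C$ once, and one of them would have only one branch. Hence $C_u$ is a point and $\xi$ is not a branch. This proves (ii). If $x$ is not a node, the first component of the cap is also an end of the chain. Then $t_\xi=1$, so $\xi$ is not special.

Conversely, suppose $\xi$ is not special. Then $G_u=I_Z$ and $g(X_u)=0$. The model $\mc Y_u/G_u$ has integral special fiber of arithmetic genus $0$, so it is smooth over $\OO_{K_u}$. Thus $\mc Y_S/G$ is regular with smooth reduced special fiber at the image of $u$, and $x$ is not a node. The claim about the $\gcd$ is Lemma~\ref{Ltwigs}(iii), applied to the cap.
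\end{proof}

\begin{lemma}\label{Lnotwig}
The model $\mc X$ has no twig, and hence computes $e(X)$.
\end{lemma}

\begin{proof}
Otherwise some twig is a tail. By minimality of the resolution, it contains some $V_Z$ with $Z\in S$. Take the last such component in the tail. By Lemma~\ref{Ldirections}, $Z/\ol G_Z$ is rational, the special points form at most two orbits, and at most one orbit consists of branches or wildly ramified points. By Lemma~\ref{Lhurwitz}(i), $Z$ is rational with at most one branch, a contradiction.
\end{proof}

\begin{prop}\label{Pfirstformula}
The integer $e(X)$ is the $\lcm$ of the $d_Z$ with $Z\in S$ and of the $[G:G_u]\,e(X_u)$ with $g(X_u)=1$.
\end{prop}

\begin{proof}
Let $Z\in S$. By Lemma~\ref{Ldirections}, $V_Z$ is principal exactly when $Z$ is hyperbolic, and then its multiplicity is $d_Z$. Otherwise $V_Z$ lies on a chain ending at a principal component. The $\gcd$ along this chain is $w_\xi=d_Z$, for $\xi\in Z$ special. So $d_Z\mid e(X)$ in both cases.

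The principal components of $\mc X_u$ lie outside the caps, so they are exactly the principal components of $\mc X$ above the image of $u$. In particular, $[G:G_u]e(X_u)\mid e(X)$ if $g(X_u)=1$.

Conversely, let $E$ be a principal component of $\mc X_u$. Either $g(X_u)=1$ and $E$ is principal in the minimal snc-model of $X_u$, or $E$ carries a twig in $\mc X_u$. As $\mc X$ has no twig, such a twig meets a cap, and therefore contains it. Then $m_E$, computed with respect to $\pi$, divides $w_\xi$ for a special point $\xi$ of some $Z\in S$. So it divides $d_Z$.
\end{proof}

\subsection{The remaining components}
We will use \cite[Theorem 6.6]{LLR}: if a genus one curve has order $\mu$ in the Weil--Ch\^atelet group of its Jacobian $J$, then its reduction type is the Kodaira type of $J$ with all multiplicities multiplied by $\mu$.

\begin{proof}[Proof of Theorem~\ref{Tformula}]
Fix $u$ such that $C_u$ is a curve, and put $n=[G:G_u]$. By Proposition~\ref{Pfirstformula}, we must show that $d_Z\mid e(X)$ for each component $Z$ of $C_u$, and that $n\,e(X_u)\mid d$ if $g(X_u)=1$. For rational $Z$, it suffices by Lemma~\ref{Lnumerics}(ii) to show that the orbit lengths of its branches divide $e(X)$. We already know that for each end $\xi$, the integers $[G:G_\xi]$ and $w_\xi$ divide both $e(X)$ and $d$.

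Let $\Delta$ be the dual graph of the special fiber of $\mc Y_u$. If $g(X_u)=1$, define its \emph{core} to be its vertex of genus one or its unique cycle. If $g(X_u)=0$, then $G_u$ acts on the tree $\Delta$ without inversions, and we take a fixed vertex as the core. Every leaf outside the core is one of the $A_\xi$. So any edge outside the core lies on the path from the core to some $A_\xi$, and is fixed by $G_\xi$. The orbit lengths of its branches thus divide $e(X)$. This finishes the case $g(X_u)=0$.

Suppose $g(X_u)=1$. The core is a genus one curve $Z$ or a polygon. Let $\ol H$ be the image of $G_u$ in its automorphism group, let $A\subseteq\ol H$ be the subgroup of translations or rotations, and let $t=[\ol H:A]$. Then $\ol H/A$ acts faithfully on $\Pic^0(C_u)$. So $t$ is the degree of the minimal extension over which the Jacobian $J$ of $X_u$ is semi-stable.

We claim that $p\nmid t$. If not, some $\tau\in P\cap G_u$ acts nontrivially on $\Pic^0(C_u)$. If the core is $Z$, then $\tau$ has a fixed point on $Z$. By Lemma~\ref{Lhurwitz}(ii), $p=2$ and $Z$ is ordinary, so $\tau$ acts by $-1$. If the core is a polygon, then $p=2$ and $\tau$ is a reflection. As there are no inversions, $\tau$ fixes a vertex $Z$, on which it acts as an involution. The $p$-group $I_Z\cap P$ fixes two points on each component of the cycle, so it acts trivially on the cycle. In both cases Lemma~\ref{Linvolution} applies to $\mc Y_u$ and the group $\langle I_Z\cap P,\tau\rangle$. It shows that $Z$ is clean, a contradiction.

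If the core is $Z$, then $Z\to Z/\ol G_Z$ is tame, so $Z$ is hyperbolic and $d_Z=n|A|t$. If it is a polygon, then $n|A|t$ is the orbit length of each branch of the polygon. So $n|A|t$ divides $d$, and it remains to prove that
\begin{equation}\label{Elast}
n|A|t\mid e(X)\qquad\text{and}\qquad n\,e(X_u)\mid d.
\end{equation}
Let $\xi$ be an end. Projecting it to the core, on which $A$ acts freely, shows that $n|A|$ divides $[G:G_\xi]$, and hence $e(X)$. The order $\mu$ of $X_u$ in $H^1(K_u,J)$ divides all multiplicities of $\mc X_u$ over $K_u$. So $n\mu$ divides $w_\xi$, and hence $d$. If $t=1$, then $J$ is semi-stable, so $e(X_u)\mid\mu$ and (\ref{Elast}) follows.

If $t>1$, then $J$ is tame with additive reduction, so $e(J)=t$ and $e(X_u)=\mu t$. Let $\zeta\neq1$ generate $\ol H/A$. For a prime $\ell\neq p$, the group $H^1(K_u,J[\ell^\infty])$ is a twist of the coinvariants of $J[\ell^\infty]$. These vanish, since $\zeta$ has no eigenvalue $1$. So $\mu$ is a power of $p$. Next, let $A'$ be the prime-to-$p$ part of $A$. As $\zeta$ lifts to an element of $\ol H$ of order $t$, the group $A'\rtimes\langle\zeta\rangle$ is a quotient of $G_u$ of order prime to $p$, and so is cyclic. Thus $|A'|$ is prime to $t$, and $\zeta$ fixes $A'$. But $1+\zeta+\cdots+\zeta^{t-1}$ kills $A$, so $A'$ is trivial. Hence $t$ is prime to $\mu|A|$. Since $nt$ divides $d$ and $n\,e(X_u)$, and the latter divides $e(X)$, we obtain (\ref{Elast}).
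\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cmain}(i) and (ii)]
Finite group actions on ordinary curves are weakly ramified, as one sees by comparing the Hurwitz and Deuring--Shafarevich formulas \cite[Theorem 2]{Nak}. So Theorem~\ref{Tformula} applies. The $p$-part of $d_Z$ is $[P:P\cap I_Z]$, the length of the $P$-orbit of a general point of $Z$. As $P$ acts faithfully on $\widetilde C$, the order of any element of $P$ is the length of one of its orbits. This proves (i). Part (ii) follows from Lemma~\ref{Lnumerics}(ii).
\end{proof}

\section{Examples}\label{Sexamples}

\subsection{Generalities}
Let $X_0$ be a finite disjoint union of $K_W$-curves $W$, where the $K_W/K$ are finite and separable. Let $e(X_0)$ be the $\lcm$ of the $[K_W:K]\,e(W)$ over those $W$ of positive genus. Choose distinct closed points $\alpha_1,\alpha_1',\ldots,\alpha_r,\alpha_r'$, and identify the residue fields of $\alpha_i$ and $\alpha_i'$ with a separable extension $M_i/K$. Let $X_0^\flat$ be the nodal curve obtained by gluing each $\alpha_i$ to $\alpha_i'$. We assume that $X_0^\flat$ is geometrically connected of arithmetic genus at least $2$, and that each rational component of $(X_0)_{\ol K}$ contains at least two marked points.

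\begin{prop}\label{Pglue}
There is a $K$-curve $X$ whose stable reduction is Galois-equivariantly isomorphic to that of $X_0^\flat$, and such that
\[
e(X_0)\ \big|\ e(X)\ \big|\ \lcm\big(e(X_0),[M_1:K],\ldots,[M_r:K]\big).
\]
If $X_0$ has a rational point, so does $X$.
\end{prop}

\begin{proof}
Over a large Galois extension $L/K$ with group $G$, choose an equivariant semi-stable model $\mc Y_0$ of $(X_0)_L$ in which the marked points specialize to distinct smooth points. Take a pair of $L$-points above $\alpha_i,\alpha_i'$ that are glued together, with local parameters $z,z'$ defined over $M_i$. Blow up their specializations repeatedly and equivariantly, and rescale $z,z'$ by powers of $\pi$. We may then assume that the marked points lie on distinct components, and that the two complete local rings are $\OO_L[[z]]$ and $\OO_L[[z']]$. Using Lemma~\ref{Lpatch}, replace these by $\OO_L[[z,z']]/(zz'-\pi_{M_i})$, equivariantly for all pairs. This gives a semi-stable curve $\mc Y$. The generic fiber $X$ of $\mc Y/G$ has the required stable reduction.

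At the new nodes, $\mc Y/G$ has the regular complete local ring $\OO_{M_i}[[z,z']]/(zz'-\pi_{M_i})$. Elsewhere it is formally isomorphic to $\mc Y_0/G$. So there are snc-models $\mc X$ of $X$ and $\mc X_0$ of $X_0$ such that $\mc X_k$ is obtained from $(\mc X_0)_k$ by identifying pairs of marked points, which lie on components of multiplicity $[M_i:K]$. A component of multiplicity one persists, which proves the last claim.

Contract, in both models, all twigs of $\mc X_0$ that contain no marked point. Then $\mc X$ has no twig. Otherwise, some twig that is a tail would contain a new node. Beyond the last such node lies the whole special fiber of some $W$, which is a chain of rational curves with one marked point, on an end component. By Lemma~\ref{Ltwigs}(iv), $W$ has genus $0$ and its only marked point is $K_W$-rational, which we excluded.

So $\mc X$ computes $e(X)$, and $e(X_0)\mid e(X)$. A principal component of $\mc X$ that does not contribute to $e(X_0)$ either contains a marked point, or carries in $\mc X_0$ a twig that does. Its multiplicity then divides some $[M_i:K]$.
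\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cmain}(iii)]
If $X$ is potentially Mumford, then $G$ acts faithfully on the branches. By (ii), $e(X)$ has the stated form, for the fields $L^{G_\xi}$. Conversely, given the $M_i$, glue two copies of $\proj^1_K$ along three rational points and along points with residue fields $M_i$. Proposition~\ref{Pglue} gives a potentially Mumford curve with a rational point, with minimal extension $L$, and with $e(X)\mid\lcm_i[M_i:K]$. It has orbits of branches of each length $[M_i:K]$, so equality holds by (ii).
\end{proof}

\begin{remark}
The divisibility $e(X)\mid[L:K]$ also holds in genus one, for any Galois extension $L/K$ over which $X$ has semi-stable reduction with weakly ramified action. To see this, glue two copies of $X$ at a point whose residue field lies in $L$, and apply Proposition~\ref{Pglue} and Theorem~\ref{Tformula}.
\end{remark}

\subsection{Two classes of examples}
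Let $L_1=K(\theta)$ be a cyclic extension of degree $p$ with ramification jump $s$, where $\theta$ is a root of an Eisenstein polynomial $F=\sum_{j=0}^pa_jz^j$ with $a_p=1$. We take $\pi=-a_0$. Let $\sigma$ generate $\Gal(L_1/K)$, and put $\delta=\sigma\theta-\theta$. Then $v(\delta)=(s+1)/p$, and
\begin{equation}\label{EAS}
F(\theta+\delta Y)=\delta^p\Phi(Y),\qquad\Phi(Y)\equiv Y^p-Y\pmod{\pi_{L_1}}.
\end{equation}
Such an extension exists whenever $p\nmid s$ and $0<s<pv(p)/(p-1)$ \cite[IV, \S2, Exercise 5]{Serre}. For $p\nmid m$, let $K(m)$ be the extension of $K$ of degree $m$.

\begin{lemma}\label{Lkummer}
Let $m>1$ be prime to $p$, let $c\in K^\times$, and let $W$ be the $K$-curve $F(z)=cx^m$. Then $W$ has potentially good reduction, and the kernel of the Galois action on this reduction has fixed field $L_1\cdot K\big(m/\gcd(m,v(c)-s-1)\big)$. Its minimal snc-model has a principal component, and every such component has multiplicity
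\[
e(W)=pm/\gcd(m,v(c)-1).
\]
\end{lemma}

\begin{proof}
By (\ref{EAS}), the coordinates $Y$ and $x'=(c/\delta^p)^{1/m}x$ give the good reduction $Y^p-Y=x'^m$. The Galois group translates $Y$ through $\Gal(L_1/K)$, and scales $x'$ through the tame character of $(c/\delta^p)^{1/m}$. This proves the first claim.

Take the model of the $z$-line with one component $V$, given by $v(z)=1/p$. It is toric, $m_V=p$, and it is resolved by two tails. The closure of $F=0$ meets $V$ transversally. So the divisor of $F/c$ is supported on a normal crossings divisor in which each vertical component other than $V$ meets the rest at most twice. The normalization of this model in $W$ is a tame cyclic cover. Its singularities lie above crossings and are resolved by chains. Hence only components above $V$ can be principal. As $F/c$ has order $p(1-v(c))$ along $V$, they have the stated multiplicity. The minimal snc-model has a principal component, since otherwise its fiber would be a cycle, and the reduction would not be potentially good.
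\end{proof}

\begin{prop}\label{Pmainexample}
Suppose $s\geq p$. Let $n\geq1$, let $c\in K$ with $v(c)=s+1$, and let $W$ be the $K$-curve
\[
F(z)\,F(x^n)^p=cx.
\]
Then $W$ has good reduction over $L_1$, of positive genus, on which $\Gal(L_1/K)$ acts nontrivially. With $\beta=pn(s-p)+1$ and $\gamma=\gcd(p+1,\beta)$, we have
\[
e(W)=p^2n(p+1)/\gamma.
\]
\end{prop}

Remark~\ref{Rexample} is the case $F=z^2-2$, $s=2$, $c=8$.

\begin{proof}
Put $N=pn$ and $h=F(x^n)$. Over $L_1$ the equation is $\Phi(Y)=\varepsilon x/h^p$, with $\varepsilon$ a unit. This cover of the $x$-line is finite \'etale over $|x|\geq1$. Over $|x|\leq1$, the coordinate $y=hY$ gives the smooth reduction $y^p-x^{N(p-1)}y=\bar\varepsilon x$. So $W$ has good reduction over $L_1$, of genus $(p-1)(pN-2)/2$, and $\sigma$ translates $Y$.

Let $\mc P$ be the toric model of the $x$-line with one component, given by $v(x)=1/N$. Away from the specializations of $0$ and $\infty$, it is the regular scheme $\Spec\OO_K[x,a^{\pm1}]/(ax^N-\pi)$. The function $\eta=h/x^N$ is congruent to $1-a$ modulo $x$. Let $o$ be the point $x=\eta=0$. We resolve the normalization of $\mc P$ in $W$.

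Since $s\geq p$, the function $cx/(\pi h^p)$ is regular and vanishes at every point of $\mc P_k\setminus\{o\}$. Above this set, the equation thus says that $z^p/\pi$ is a unit, equal to $1$ on the reduced special fiber. Above the specializations of $0$ and $\infty$, adjoining the integral monomials in $x$ and $z$ gives a local ring whose maximal ideal is generated by such monomials. This is a toric singularity in the sense of \cite{Kato}, and it is resolved by a possibly empty tail. At the other points, $b=z/x^n$ satisfies $b^p\equiv a\pmod x$, so adjoining $b$ gives a regular scheme in which $x=0$ is smooth. We find one component $V$, of multiplicity $N$.

At $o$, the local ring $\mc A$ of $\mc P$ has parameters $x$ and $\eta$. Substituting $z=x^n(1+w/\eta)$ turns the equation into
\begin{equation}\label{Ebrieskorn}
w^p+\eta^{p+1}+\sum_{i=1}^{p-1}b_iw^i\eta^{p-i}=\varepsilon'x^\beta,\qquad b_i=x^{-N}\sum_{j\geq i}\binom ji a_jx^{nj},
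\end{equation}
with $\varepsilon'\in\mc A^\times$. The nonzero terms $ja_j\theta^j$ of $\theta F'(\theta)$ have distinct valuations, so each has valuation at least $v(\theta F'(\theta))=1+(p-1)s/p$. As $v\big(\binom ji\big)\geq v(j)$ in (\ref{Ebrieskorn}), each $b_i$ is divisible by $x^{n(p-1)s}$. Give $x,\eta,w$ the weights $1/\beta$, $1/(p+1)$, $1/p$. Since $\beta<pns$, the terms involving the $b_i$ have weight greater than $1$.

So the Newton boundary of (\ref{Ebrieskorn}) is the triangle with vertices $w^p$, $\eta^{p+1}$, $x^\beta$. As $p\nmid(p+1)\beta$, each of its face polynomials defines a smooth subscheme of the torus over $k$. Choose a regular subdivision of the dual fan, and perform the corresponding toric modification of $\Spec\mc A[w]$ in the coordinates $x,\eta,w$. The strata above the origin are tori over $k$, and the strict transform of (\ref{Ebrieskorn}) meets them in the zero sets of the face polynomials. It is therefore regular, with a strict normal crossings special fiber.

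The primitive normal vector of the triangle is $\big(p(p+1),\,p\beta,\,(p+1)\beta\big)/\gamma$. It gives a curve $E$, purely inseparable over a line, with $m_E=Np(p+1)/\gamma$. The other exceptional curves form chains attached to $E$, which come from the sides of the triangle. The $\gcd$ along such a chain is $N$ times the $\gcd$ of the $x$-coordinates of the lattice vectors normal to the side. We obtain:
\begin{itemize}
\item from the side $\{w^p,\eta^{p+1}\}$, one chain leading to $V$, with $\gcd$ equal to $N$;
\item from the side $\{\eta^{p+1},x^\beta\}$, exactly $\gamma$ tails, with $\gcd$ equal to $m_E/p$;
\item from the side $\{w^p,x^\beta\}$, one possibly empty tail, with $\gcd$ equal to $pN$.
\end{itemize}
Only $E$ and $V$ can be principal, and $m_V\mid m_E$. If $\gamma=1$, then $pN<m_E$. So in all cases $E$ has at least three neighbors whose multiplicities are not divisible by $m_E$. By Lemma~\ref{Ltwigs}(i) and (ii), $E$ is principal in the minimal snc-model. Hence $e(W)=m_E$.
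\end{proof}

\subsection{Proof of Theorem~\ref{Tpairs}}
In part (ii), write $e=p^ae'$ and $f=p^bf'$ with $p\nmid e'f'$. In both parts, let $s=p+1$ if $a$ is even, and $s=3p+1$ if $a$ is odd. Then $p\nmid s$, and $p+1$ divides $p^{a-1}(s-p)+1$. So for $a\geq2$, over any field that has a cyclic extension of degree $p$ with jump $s$, Proposition~\ref{Pmainexample} with $n=p^{a-2}$ gives a curve $W_1$ with $e(W_1)=p^a$. If $a=1$, we omit $W_1$ below.

Let $L_1/K$ be cyclic of degree $p$, with jump $1$ in part (i) and jump $s$ in part (ii). The latter exists because $v(p)\geq3p$. As $k$ is infinite, $K$ has infinitely many cyclic extensions of degree $p$. Choose such extensions $L_2,\ldots,L_b$ with $[L_1\cdots L_b:K]=p^b$. Let $W_0$ be a $K$-curve of genus $2$ with good reduction. It has infinitely many closed points with any given separable residue field. For each $i$, glue together two points of $W_0$ with residue field $L_i$.

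For (i), note that $L_1K(s)/K(s)$ has jump $s$, and form $W_1$ over $K(s)$. Since $W_1$ has good reduction over $L_1K(s)$ with nontrivial Galois action, it has a closed point with this residue field. Glue it to such a point of $W_0$, and let $X$ be given by Proposition~\ref{Pglue}. The Galois action on the stable reduction permutes the glued points faithfully, so the minimal extension is $L_1\cdots L_bK(s)$, or $L_1\cdots L_b$ if $a=1$. If $a\geq2$, then $e(X)=sp^a$. If $a=1$, then $e(X)\mid p$, and $e(X)=p$ by Saito's criterion.

For (ii), form $W_1$ over $K$, and glue it to $W_0$ at a point with residue field $L_1$. Let $W_2$ and $W_3$ be the curves of Lemma~\ref{Lkummer} with $(m,v(c))=(se',s+1)$ and $(sf',1)$, respectively. Then $e(W_2)=pe'$ and $e(W_3)=p$, and the Galois actions on their reductions cut out $L_1$ and $L_1K(f')$. Glue their rational points at infinity to rational points of $W_0$. Proposition~\ref{Pglue} gives a curve with $e(X)=e$ and minimal extension $L_1\cdots L_bK(f')$, of degree $f$.

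In both parts, $X$ has a rational point because $W_0$ does. \qed

\subsection{Proof of Theorem~\ref{Tsharp}}
One implication is Theorem~\ref{Tformula}. For the other, suppose that the action of $\Aut(C)$ is not weakly ramified. Then some $\rho\in\Aut(C)$ of $p$-power order acts with order $p$ on a component $Z$, with ramification jump $m\geq2$ at a point $\xi$. We have $p\nmid m$. By Artin--Schreier theory, the action at $\xi$ is formally isomorphic to the action of $Y\mapsto Y+1$ at infinity on the curve $Z'\colon Y^p-Y=x^m$. Let $L_1=K(y_0)$, where $y_0^p-y_0=\pi^{1-mp}$. By Artin--Schreier--Witt theory, $L_1$ lies in a cyclic extension $L/K$ whose group we can identify with $\langle\rho\rangle$ in such a way that $\rho(y_0)=y_0-1$.

Let $W$ and $W'$ be the twists of $Z_K$ and $Z'_K$ by $L_1/K$. In the coordinate $z=\pi^m(Y+y_0)$, the curve $W'$ is
\[
z^p-\pi^{m(p-1)}z-\pi=\pi^{mp}x^m.
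\]
By Lemma~\ref{Lkummer}, it has a principal component $E$ of multiplicity $pm$. The model $Z'_{\OO_{L_1}}/\langle\rho\rangle$ has one component, of multiplicity $p$, and it is an snc-model away from infinity. So $E$ lies in the minimal snc-resolution of the point at infinity. It therefore also occurs, as a principal component, in the minimal snc-resolution of $Z_{\OO_{L_1}}/\langle\rho\rangle$. By minimality, a twig carried by $E$ there would contain the image of $Z$. This image has multiplicity $p$, so there is no such twig. As $g(Z)\geq1$ by the Hurwitz formula, we conclude that $pm\mid e(W)$.

Insert a projective line in each node of $C$, with homogeneous coordinates indexed by the two branches. Then $\rho$ acts on the resulting curve, and no power of $\rho$ exchanges the branches of a node. Its twist by $L/K$ is a curve $X_0^\flat$ as in Proposition~\ref{Pglue}, and $W$ is a connected component of $X_0$. We obtain a $K$-curve $X$ with stable reduction $C$, with minimal extension $L$, and with $pm\mid e(X)$. Since $[L:K]$ is a power of $p$, it is not divisible by $e(X)$. \qed

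\end{document}
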